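\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\erfc}{erfc}
\renewcommand{\Re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
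\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Kohn--Sham system of an infinite insulator]{The Kohn--Sham system of an infinite insulator: wrong polarization, ultranonlocality, and the collapse of the gap under disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study exact Kohn--Sham theory for weakly interacting band insulators on a lattice, in the thermodynamic limit and in any dimension. The main question is whether the density of an interacting insulator is also the density of a non-interacting insulator. For periodic potentials and weak coupling, the answer is yes. For a planar interface between two crystals, we prove that the answer is yes if and only if the periodic Kohn--Sham systems reproduce the exact polarization difference. We then show that, for generic models, they do not, and that the exchange-correlation kernel diverges like $q^{-2}$ at long wavelengths. This establishes, in the present setting, three predictions of Gonze, Ghosez and Godby. Finally, we prove that for a generic model, any small non-zero coupling and arbitrarily weak random potentials, the exact Kohn--Sham gap is almost surely zero, although the true gap stays open. In particular, the G\"orling--Levy expansion of the potential cannot converge uniformly in the volume.
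\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Most electronic-structure calculations for solids rest on density-functional theory (DFT) \cite{HK64,Lie83} in the form given by Kohn and Sham \cite{KS65}. The interacting electrons are replaced by independent ones, which move in a local potential chosen to reproduce the density. For an insulator, the gap of this Kohn--Sham (KS) system need not equal the true gap \cite{PL83,SS83}. Still, when the interaction is weak, one expects the two gaps to be close and the KS potential to be given by the perturbation series of G\"orling and Levy \cite{GL93}.

On a finite lattice, the KS potential always exists \cite{CCR85}, and for non-degenerate problems the above expectation follows from the implicit function theorem. This argument is not uniform in the volume, because the density of an insulator barely responds to slowly varying potentials. Two basic questions therefore remain for extended systems:
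\begin{enumerate}[label=(\roman*)]
\item Is the KS system of a weakly interacting insulator again an insulator?
\item If it is, does it have the same macroscopic polarization and polarizability as the interacting system?
\end{enumerate}

Both questions were debated intensely in the 1990s. Following work of Godby and Sham on interfaces \cite{GS94}, Gonze, Ghosez and Godby argued that the periodic KS system has the wrong polarization, that the KS system of a large polar sample becomes metallic, and that the exchange-correlation (xc) kernel is \emph{ultranonlocal}, i.e., diverges like $q^{-2}$ at small wave vectors \cite{GGG95,GGG97a,GGG97b}. Further arguments and numerical evidence were given in \cite{Van97,OSM98}; see \cite{Res99} for a review. To our knowledge, none of these statements has been proved for an interacting many-body Hamiltonian, and question (i) has remained open for disordered insulators.

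Here we answer both questions for lattice fermions with weak short-range interactions.

\subsection{Main contributions}
Our results are the following.
\begin{enumerate}[label=(\roman*)]
\item We characterize the planar interfaces that admit an insulating KS system. They are exactly those for which the KS polarization difference is correct.
\item We prove that, for an open and dense set of models, the KS polarization difference is not correct and the xc-kernel is ultranonlocal.
\item For the same models, we prove that arbitrarily weak disorder closes the KS gap almost surely. No smallness or stationarity of the KS potential is assumed.
\end{enumerate}

\subsection{Outline of the paper}
Section~\ref{sec:results} contains the precise statements, the main ideas and a comparison with earlier work. In Section~\ref{sec:prelim} we collect the required facts on gapped ground states and construct the periodic KS system. Section~\ref{sec:HK} is devoted to a local Hohenberg--Kohn estimate, and Section~\ref{sec:interface} to interfaces. The genericity statements are proved in Section~\ref{sec:generic} and the results on disorder in Section~\ref{sec:disorder}. Section~\ref{sec:conclusion} lists some open questions.

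\subsection*{Notation}
Let $d\geq1$, $M\geq 2$ and $\Gamma=\Z^d\times\{1,\dots,M\}$. For a site $x=(n,a)$ we call $a$ its orbital and put $x_j=n_j$ and $x+m=(n+m,a)$. The distance $|x-y|$ is the maximum norm of the difference of the cell indices. We write $X$ for multiplication by $x_1$, $\one_x$ for the projection onto the site $x$, and $\norm{\cdot}_2$ for the Hilbert--Schmidt norm. Potentials carry the supremum norm.

Let $\mathcal K$ be the Banach algebra of $\Z^d$-periodic kernels with $\max_x\sum_y\ee^{|x-y|}|A(x,y)|<\infty$. A \emph{model} is a pair $(h,w)\in\mathcal K^2$ with the following properties: $h$ is Hermitian, $0\notin\spec h$, $h$ has spectrum on both sides of $0$, and $w$ is real and symmetric with zero diagonal. The set of models is denoted by $\mathcal M$. For a bounded real potential $u$ we put
\[
P_u=\one(h+u<0).
\]
The pairs $\{(n,a),(n,a+1)\}$ and $\{(n,M),(n+e_j,1)\}$ are called \emph{bonds}. They make $\Gamma$ a connected graph. We say that $h$ is \emph{connected} if $P_0(x,y)\neq0$ for every bond. This condition is open and dense (Lemma~\ref{lem:connected}).

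Let $\Gamma_L$ be the torus of side $L$, identified with a box centered at the origin, and let $h_L,w_L$ be the periodized kernels. On the fermionic Fock space over $\ell^2(\Gamma_L)$ we consider
\[
H_L(v,\lambda)=\sum_{x,y}h_L(x,y)c_x^*c_y+\sum_xv(x)n_x+\frac\lambda2\sum_{x\neq y}w_L(x,y)n_xn_y,\qquad n_x=c_x^*c_x .
\]
If $\norm v$ and $|\lambda|$ are small, this operator has a simple ground state and a spectral gap of size at least $\Delta>0$, uniformly in $L$ and $v$ \cite{DS19}. Its density $\rho^L_{v,\lambda}$ has a pointwise limit $\rho_{v,\lambda}$, with response function
\[
\chi_{v,\lambda}(x,y)=\partial\rho_{v,\lambda}(x)/\partial v(y);
\]
see Proposition~\ref{prop:interacting}.

A function or operator is \emph{layered} if it is invariant under translation by $e_2,\dots,e_d$. For $\ell\in\N$, let $\mathcal V_\ell$ be the finite-dimensional space of real layered potentials with period $\ell$ in the direction $e_1$. Finally, we set
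\[
S=\{x\in\Gamma:x_2=\dots=x_d=0\},\qquad \mathcal C=\{x\in S:0\leq x_1<\ell\},\qquad \tau(A)=\frac1\ell\sum_{x\in\mathcal C}A(x,x).
\]
On periodic operators, $\tau$ is the trace per unit volume, and it is cyclic.

\section{Main results}\label{sec:results}

We first say what a KS system is in infinite volume. The Fermi level is absorbed in the potential.

\begin{definition}[Kohn--Sham systems]
A \emph{KS system} for a density $\rho$ is a pair $(u,\gamma)$, with $u\in\ell^\infty(\Gamma;\R)$, such that
\[
\one(h+u<0)\leq\gamma\leq\one(h+u\leq0)\qquad\text{and}\qquad\gamma(x,x)=\rho(x)\quad\text{for all }x .
\]
The \emph{KS gap} $\Delta_{\rm KS}(\rho)$ is the supremum of $2\dist(0,\spec(h+u))$ over all KS systems for $\rho$. The same definitions are used on $\Gamma_L$.
\end{definition}

All densities considered below have a KS system (Lemma~\ref{lem:existence}), so the issue is whether $\Delta_{\rm KS}$ is positive. For crystals it is.

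\begin{theorem}[Periodic Kohn--Sham system]\label{thm:periodic}
Let $(h,w)\in\mathcal M$ with $h$ connected, and let $\ell\in\N$. Near the origin of $\mathcal V_\ell\times\R$ there is a real-analytic map $(v,\lambda)\mapsto u(v,\lambda)\in\mathcal V_\ell$ with
\[
u(v,0)=v,\qquad \rho_{u(v,\lambda),0}=\rho_{v,\lambda},\qquad 0\notin\spec\bigl(h+u(v,\lambda)\bigr).
\]
Up to a constant in the potential, this is the only KS system for $\rho_{v,\lambda}$ with this periodicity.
\end{theorem}

Changing the potential at one site displaces charge and thus creates a dipole. For $v^\pm\in\mathcal V_\ell$ and $v^s=(1-s)v^-+sv^+$, the \emph{polarization difference} in the direction $e_1$ is the accumulated dipole per unit volume,
\begin{equation}\label{eq:pol}
\mathcal P(v^-,v^+;\lambda)=\int_0^1\frac1\ell\sum_{y\in\mathcal C}\sum_{x\in\Gamma}(x_1-y_1)\,\chi_{v^s,\lambda}(x,y)\,(v^+-v^-)(y)\dd s .
\end{equation}
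The error made by the periodic KS systems is
\[
\Pi(v^-,v^+;\lambda)=\mathcal P(v^-,v^+;\lambda)-\mathcal P\bigl(u(v^-,\lambda),u(v^+,\lambda);0\bigr).
\]
Let $v^-|v^+$ denote the potential that equals $v^-$ for $x_1<0$ and $v^+$ for $x_1\geq0$. Our next result shows that $\Pi$ is the only obstruction to an insulating KS system for this interface.

\begin{theorem}[Interfaces]\label{thm:interface}
Under the assumptions of Theorem~\ref{thm:periodic}, there is $\varepsilon>0$ such that, for $v^\pm\in\mathcal V_\ell$ and $\norm{v^\pm},|\lambda|<\varepsilon$,
\[
\Delta_{\rm KS}\bigl(\rho_{v^-|v^+,\lambda}\bigr)>0\quad\Longleftrightarrow\quad\Pi(v^-,v^+;\lambda)=0 .
\]
\end{theorem}

To state the next theorem, we associate with a $\Z^d$-periodic kernel $k$ the $M\times M$ matrices $\hat k(q)_{ab}=\sum_nk((0,a),(n,b))\ee^{\ii qn_1}$. The static Hartree-exchange-correlation kernel of the crystal $v=0$, at wave vector $qe_1$, is
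\[
f_{\rm Hxc}(q)=\hat\chi_{u(0,\lambda),0}(q)^{-1}-\hat\chi_{0,\lambda}(q)^{-1}.
\]
Its Hartree part $\lambda\hat w(q)$ is bounded, so any singularity belongs to the xc-kernel.

\begin{theorem}[Wrong polarization and ultranonlocality]\label{thm:generic}
There is an open and dense set $\mathcal G\subset\mathcal M$ with the following property. If $(h,w)\in\mathcal G$, then $h$ is connected, and there are $\ell\in\N$ and $\varepsilon>0$ such that for $0<|\lambda|<\varepsilon$:
\begin{enumerate}[label=(\roman*)]
\item The function $\Pi(\cdot,\cdot;\lambda)$ is real-analytic and not identically zero on $\{\norm{v^\pm}<\varepsilon\}\subset\mathcal V_\ell^2$.
\item There is $\alpha(\lambda)\neq0$ such that $q^2f_{\rm Hxc}(q)_{ab}\to\alpha(\lambda)$ as $q\to0$, for all orbitals $a,b$.
\end{enumerate}
\end{theorem}

Our last theorem answers question (i) for disordered insulators.

\begin{theorem}[Collapse of the Kohn--Sham gap]\label{thm:disorder}
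For every $(h,w)\in\mathcal G$ there is $\varepsilon>0$ such that the following holds. Let $0<|\lambda|<\varepsilon$, and let $(v(x))_{x\in\Gamma}$ be independent and identically distributed, with a law whose support is an infinite subset of $(-\varepsilon,\varepsilon)$. Then $H_L(v,\lambda)$ has a gap of size at least $\Delta$ for all $L$, whereas
\[
\Delta_{\rm KS}(\rho_{v,\lambda})=0\qquad\text{almost surely.}
\]
\end{theorem}

\begin{remark}[Discontinuity of the gap]
The support may be arbitrarily narrow. If either the disorder or the interaction is switched off, the KS gap is close to the gap of $h$. It drops to zero as soon as both are present.
\end{remark}

\begin{remark}[An explicit model]\label{rem:example}
The conclusions of Theorems~\ref{thm:generic}(i) and~\ref{thm:disorder} hold for the chain with alternating on-site energies $\mp\frac12$, small nearest-neighbor hopping $t\neq0$, and $w=1$ on every second bond. This is checked at the end of Section~\ref{sec:generic}.
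\end{remark}

\subsection{Applications}
Theorem~\ref{thm:disorder} has the following consequence for large finite systems.

\begin{corollary}[Failure of uniform perturbation theory]\label{cor:finite}
In the setting of Theorem~\ref{thm:disorder}, almost surely $\Delta_{\rm KS}(\rho^L_{v,\lambda})\to0$ as $L\to\infty$. Moreover, any KS potentials $u_L$ for $\rho^L_{v,\lambda}$ satisfy
\[
\liminf_{L\to\infty}\ \inf_{c\in\R}\ \norm{u_L-v-c}_{\ell^\infty(\Gamma_L)}\ \geq\ \dist(0,\spec h)-\varepsilon>0 .
\]
\end{corollary}

The lower bound does not depend on $\lambda$, while $u_L=v$ at $\lambda=0$. Hence the G\"orling--Levy series of the potential cannot converge uniformly in $L$ and $x$, with bounded coefficients, on any interval of couplings. The corollary also shows that the derivative discontinuity of \cite{PL83,SS83}, which is the difference between the fundamental gap and the KS gap, accounts in the limit for the whole fundamental gap.

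\subsection{Proof strategy}
Gluing the two periodic KS potentials gives a non-interacting insulator whose density is correct away from the interface. Its charge per unit area is wrong by exactly $\Pi$. If $\Pi=0$, the remaining error can be removed. For this we view the linear response as a map from summable fields to summable charge displacements, between which it is invertible.

The converse is the main point, since a hypothetical insulating KS potential need be neither small nor layered. We prove a localized quantitative Hohenberg--Kohn estimate, which controls the difference of two gapped Fermi projections by the difference of their densities. It allows us to pass to a layered KS system. Then $\Pi$ is, up to sign, the index of a pair of projections, and therefore an integer.

To show that $\Pi$ and $\alpha$ are generically non-zero, we compute their first order in $\lambda$ and test it on a weak and very long hopping term. The leading contribution of this term is an explicit function whose Taylor coefficients have a sign. Finally, a random potential contains arbitrarily large and accurate copies of any interface with values in its support. A KS gap would be inherited by that interface.

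\subsection{Connection with previous results}
The phenomena in Theorem~\ref{thm:generic}, and the mechanism behind the forward implication in Theorem~\ref{thm:interface}, were predicted in \cite{GS94,GGG95,GGG97a,GGG97b,Van97}. Our contribution there is the proof, the converse implication and the genericity. We are not aware of an earlier version of Theorem~\ref{thm:disorder}.

For finitely many fermions on an interval, Carvalho Corso and Laestadius \cite{CL25} proved a quantitative Hohenberg--Kohn theorem and the convergence of the G\"orling--Levy series. They invert the linear response operator between spaces adapted to it. We use the same technique, with different spaces, in the existence proofs. Corollary~\ref{cor:finite} shows that, on the lattice, such convergence results do not survive the thermodynamic limit. A different failure of KS theory, the non-existence of the potential for a certain finite molecule, is reported in \cite{OAI26}. In our setting the potential exists, and it is the gap that is lost.

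We stress that our results concern lattice models with weak, exponentially decaying interactions. They do not cover the continuum or the Coulomb interaction.

\section{Mathematical preliminaries}\label{sec:prelim}

From now on $(h,w)$ is a model with $h$ connected. The positive constants $\varepsilon_0,\kappa,c,C$ depend on the model, and $\varepsilon_0,\kappa$ will be decreased finitely many times.

\subsection{Non-interacting response}
Fix a contour enclosing the negative spectrum of $h$ and no other part of it. For $z$ on this contour and complex $v$ with $\norm v<\varepsilon_0$, the resolvent $G=(z-h-v)^{-1}$ satisfies the Combes--Thomas bound
\begin{equation}\label{eq:CT}
|G(x,y)|\leq C\ee^{-\kappa|x-y|}.
\end{equation}
The first two derivatives of $P_v$ with respect to the Hamiltonian are
\[
\dot P_v[A]=\frac1{2\pi\ii}\oint GAG\dd z,\qquad \ddot P_v[A,B]=\frac1{2\pi\ii}\oint(GAGBG+GBGAG)\dd z .
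\]
By \eqref{eq:CT}, these kernels are also defined when the arguments are functions of linear growth. Since $\partial_zG=-G^2$, we have $\dot P_v[1]=0$ and $\ddot P_v[1,A]=0$. In particular, $\dot P_v[X]$ is periodic if $v$ is.

For real $v$ we have $\chi_{v,0}(x,y)=\dot P_v[\one_y](x,x)$. If $f$ is real and finitely supported and $H=h+v$, then
\begin{align}
-\inner{f,\chi_{v,0}f}&=2\int_0^\infty\norm{\ee^{-t|H|/2}(1-P_v)fP_v\ee^{-t|H|/2}}_2^2\dd t\notag\\
&\geq\frac{\norm{[P_v,f]}_2^2}{2\norm H}\geq c\sum_{\text{bonds }\{x,y\}}|f(x)-f(y)|^2 .\label{eq:coercive}
\end{align}
The last step holds because $|P_v(x,y)|$ is bounded below on bonds when $\varepsilon_0$ is small. By truncating $f$ to large boxes, we obtain \eqref{eq:coercive} per unit volume for periodic functions and Bloch waves, and per unit area for layered functions that are finitely supported in $x_1$.

\subsection{The interacting ground state}
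We use the following result of De Roeck and Salmhofer \cite[Theorems 1--3]{DS19}. Let $H_0$ be a free lattice fermion Hamiltonian with exponentially decaying hopping and a gap at the Fermi level. Let $V$ be an even, not necessarily self-adjoint perturbation whose local norm is below a threshold independent of $L$. Then $H_0+V$ has a simple ground state with a gap of size at least $\Delta>0$. Moreover, at inverse temperature $\beta$, the truncated imaginary-time correlations are analytic in $V$, and
\begin{equation}\label{eq:DS}
|\inner{n_x(t);B}_{H_0+V}|\leq C\norm B_{\rm loc}\,\ee^{-\Delta\dist(t,\beta\Z)}
\end{equation}
uniformly in $L$ and $\beta$. For $V=H_L(v,\lambda)-H_L(0,0)$ one has $\norm V_{\rm loc}\leq C(\norm v+|\lambda|)$.

\begin{proposition}[Analyticity and locality]\label{prop:interacting}
The following statements hold for $\norm v,|\lambda|<\varepsilon_0$.
\begin{enumerate}[label=(\roman*)]
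\item The functions $\rho^L_{v,\lambda}(x)$ extend holomorphically to complex $(v,\lambda)$, with a uniform bound. They converge to a holomorphic and translation covariant limit $\rho_{v,\lambda}(x)$.
\item For real parameters, $\chi_{v,\lambda}$ is real and symmetric, $|\chi_{v,\lambda}(x,y)|\leq C\ee^{-\kappa|x-y|}$ and $\sum_x\chi_{v,\lambda}(x,y)=0$. If also $\norm{v+f}<\varepsilon_0$, then
\begin{equation}\label{eq:FTC}
\rho_{v+f,\lambda}-\rho_{v,\lambda}=\int_0^1\chi_{v+sf,\lambda}f\dd s .
\end{equation}
\item We have $\partial_\lambda\rho_{v,\lambda}(x)|_{\lambda=0}=\dot P_v[\Sigma(P_v)](x,x)$, where
\[
\Sigma(A)(x,y)=\delta_{xy}\sum_{y'}w(x,y')A(y',y')-w(x,y)A(x,y).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Duhamel's formula reads
\[
\inner{n_x}_{H_0+V}=\inner{n_x}_{H_0}-\int_0^1\int_0^\beta\inner{n_x(t);V}_{H_0+sV}\dd t\dd s .
\]
By \eqref{eq:DS}, the right side is holomorphic and uniformly bounded, so Vitali's theorem lets us take $\beta\to\infty$. Each Taylor coefficient at $V=0$ is a finite sum of connected Feynman graphs. Their propagators converge as $L\to\infty$ and decay exponentially in space and imaginary time, uniformly in $L$. Hence the coefficients have translation covariant limits, and (i) follows from the uniform bound.

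For (ii), let $\Psi_j$ and $\omega_j$ be the eigenvectors and excitation energies of $H_L$, and let $a_j=\inner{\Psi_0,n_x\Psi_j}\inner{\Psi_j,n_y\Psi_0}$. Then $\chi^L(x,y)=-2\sum_{j\geq1}\Re a_j/\omega_j$. This kernel is symmetric, and its sum over $x$ vanishes because the particle number is conserved. Since $\int_0^\infty\erfc(t/\theta)\sin(\omega t)\dd t=(1-\ee^{-\omega^2\theta^2/4})/\omega$ and $\sum_j|a_j|\leq1$,
\[
\chi^L(x,y)=-\frac\ii2\int_\R\sgn(t)\erfc(|t|/\theta)\,\inner{\Psi_0,[\ee^{\ii tH_L}n_x\ee^{-\ii tH_L},n_y]\Psi_0}\dd t+O\bigl(\ee^{-\Delta^2\theta^2/4}\bigr).
\]
By the Lieb--Robinson bound for even fermionic observables \cite{HK06}, the commutator has norm at most $C\ee^{C|t|-c|x-y|}$. As in \cite{HK06}, we choose $\theta^2$ to be a small multiple of $|x-y|$ and obtain exponential decay. All the assertions pass to the limit by (i) and dominated convergence.

Finally, at $\lambda=0$ the vector $n_x\Psi_0$ involves only $\Psi_0$ and single excitations. Between these, the interaction has the same matrix elements as its Hartree--Fock operator $\Sigma(P_v)$. First-order perturbation theory gives (iii).
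\end{proof}

We record three consequences.
\begin{enumerate}[label=(\alph*)]
\item If $v_n\to v$ pointwise and $\sup_n\norm{v_n}<\varepsilon_0$, then $\rho_{v_n,\lambda}\to\rho_{v,\lambda}$ pointwise by \eqref{eq:FTC}. By Vitali's theorem the same is true for $\chi$.
\item We have $P_0(x,x)-P_0(x,x)^2=\sum_{y\neq x}|P_0(x,y)|^2>0$. Thus, for small $\varepsilon_0$ and large $L$, all our densities take values in $[c,1-c]$.
\item Let $g$ be holomorphic and bounded by $C$ on a polydisc of radius $r$ around $0$, and bounded by $\delta\leq C$ at real points. Then $|g|\leq\sqrt{C\delta}$ on the polydisc of radius $r/8$. This is the two-constants theorem applied to $\zeta\mapsto g(a+\zeta b)$, with $a,b$ real, at $\zeta=\ii$. Hence exponential bounds for real parameters extend to a complex neighborhood, and the corresponding series can be differentiated term by term.
\end{enumerate}

\subsection{Existence of Kohn--Sham systems}
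On a finite lattice, the next lemma goes back to \cite{CCR85}.

\begin{lemma}[Existence and a priori bound]\label{lem:existence}
Every density with $c\leq\rho\leq1-c$ has a KS system, both on $\Gamma_L$ and on $\Gamma$. Every such system satisfies $\norm u\leq\norm h/c$.
\end{lemma}

\begin{proof}
For $0\leq\gamma\leq1$, the first condition in the definition is equivalent to $(h+u)\gamma=-(h+u)_-$. It implies $(h+u)\gamma\leq0\leq(h+u)(1-\gamma)$, and the diagonal entries give the bound. On $\Gamma_L$, the function $u\mapsto\Tr(h_L+u)_-+\sum_xu(x)\rho(x)$ is convex and coercive. At a minimizer, $0$ lies in its subdifferential, which is the statement that a KS system exists. On $\Gamma$, we take a pointwise limit of the potentials and a weak limit of the density matrices. The Hamiltonians converge strongly, so the identity $(h+u)\gamma=-(h+u)_-$ is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
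The particle number of the ground state is an integer that depends continuously on $(v,\lambda)$. Taking $L\in\ell\N$, we see that $\sum_{x\in\mathcal C}\rho_{v,\lambda}(x)$ is constant. By \eqref{eq:coercive}, $\chi_{0,0}$ is invertible on the functions of mean zero in $\mathcal V_\ell$. The analytic implicit function theorem therefore yields $u(v,\lambda)$, normalized to have the same mean as $v$.

Let $(u',\gamma')$ be another periodic KS system, and put $Q=\gamma'-P_u$. As $Q$ has zero diagonal,
\[
\dist(0,\spec(h+u))\,\tau(Q^2)\leq\tau((h+u)Q)=\tau((h+u')Q)\leq0 .
\]
Thus $\gamma'=P_u$. This projection commutes with $u'-u$, so $u'-u$ is constant along every bond.
\end{proof}

\section{A local Hohenberg--Kohn estimate}\label{sec:HK}

In this section we show that the densities of two non-interacting insulators can differ near a plane only by an integer charge per unit area. The key step is the following estimate.

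\begin{lemma}[Local Hohenberg--Kohn estimate]\label{lem:HK}
Let $H=h+u$ and $H'=h+u'$ satisfy $\delta\leq|H|,|H'|\leq\Lambda$, and put $Q=P_{u'}-P_u$. There is $C=C(\delta,\Lambda)$ such that, for every real and finitely supported $\xi$,
\[
\norm{\xi Q}_2^2\leq C\norm{[h,\xi]}_2^2+C\Bigl|\sum_x\xi(x)^2(u-u')(x)Q(x,x)\Bigr| .
\]
\end{lemma}

\begin{proof}
Put $e=\norm{[h,\xi]}_2$, $r=\norm{\xi Q}_2$ and $\Theta=\sgn H=1-2P_u$. For a Lipschitz function $g$ on $\spec H$, the spectral theorem on the Hilbert--Schmidt class gives $\norm{[g(H),\xi]}_2\leq\mathrm{Lip}(g)\norm{[H,\xi]}_2$. Since $[H,\xi]=[h,\xi]$, we get
\begin{equation}\label{eq:comm}
\norm{[|H|,\xi]}_2\leq e,\qquad\norm{[\Theta,\xi]}_2\leq e/\delta .
\end{equation}
The algebraic identity $\Theta Q+Q\Theta=2Q^2$ and the cyclicity of the trace yield
\[
\Tr(\xi^2|H|Q^2)=\Tr(\xi^2HQ)+\tfrac12\Tr\bigl([\Theta,\xi^2]\,|H|Q\bigr).
\]
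The left side equals $\Tr(Q\xi|H|\xi Q)+\Tr(Q\xi[\xi,|H|]Q)$. As $\norm Q\leq1$, its real part is at least $\delta r^2-er$. For the last term we write $[\Theta,\xi^2]=\xi[\Theta,\xi]+[\Theta,\xi]\xi$ and use \eqref{eq:comm} to find
\[
\bigl|\Tr([\Theta,\xi^2]|H|Q)\bigr|\leq\frac e\delta\bigl(\norm{|H|Q\xi}_2+\norm{\xi|H|Q}_2\bigr)\leq\frac e\delta(2\Lambda r+e).
\]
Consequently,
\[
\delta r^2\leq\Re\Tr(\xi^2HQ)+C(er+e^2).
\]
Exchanging $u$ and $u'$ gives the same inequality with $-H'$ in place of $H$. We add the two inequalities, use $H-H'=u-u'$, and absorb the term $er$.
\end{proof}

We shall repeatedly use the following compactness property. If $(u_n)$ is bounded and $|h+u_n|\geq\delta$, then a subsequence converges pointwise to some $u$. Along it, $h+u_n\to h+u$ strongly. Therefore $|h+u|\geq\delta$ and $P_{u_n}\to P_u$ strongly. We also fix the cutoffs
\[
\eta(t)=\min\{1,(2-|t|)_+\},\qquad\eta_L(x)=\eta(x_1/L).
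\]

\begin{proposition}[Quantization of the interface charge]\label{prop:integer}
Let $u,\tilde u\in\ell^\infty(\Gamma;\R)$ be such that $h+u$ and $h+\tilde u$ are invertible, and let $\rho,\tilde\rho$ be the densities of $P_u,P_{\tilde u}$. Assume that $\tilde u$ and $\rho$ are layered and that $\sum_{x\in S}|\rho-\tilde\rho|(x)<\infty$. Then
\[
\sum_{x\in S}(\rho-\tilde\rho)(x)\in\Z .
\]
\end{proposition}

\begin{proof}
Write $\tilde P=P_{\tilde u}$, and choose $\delta>0$ with $|h+u|,|h+\tilde u|\geq\delta$.

\emph{Step 1.} We first show that $u$ can be replaced by a layered potential with the same density and with
\begin{equation}\label{eq:HS}
\sum_{x\in S}\norm{(P_u-\tilde P)\one_x}_2^2<\infty .
\end{equation}
Take $\xi(x)=\prod_j\eta(x_j/L)$, so that $\norm{[h,\xi]}_2^2\leq CL^{d-2}$, and define
\[
a(x)=\sum_{j\geq2}\norm{(P_u-P_{u(\cdot+e_j)})\one_x}_2^2,\qquad b(x)=\norm{(P_u-\tilde P)\one_x}_2^2 .
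\]
For $j\geq2$, the potentials $u$ and $u(\cdot+e_j)$ have the same density. Hence Lemma~\ref{lem:HK} gives
\[
\sum_{|x|\leq L}a(x)\leq CL^{d-2},\qquad\sum_{|x|\leq L}b(x)\leq CL^{d-1}.
\]
For $d=1$ this is already \eqref{eq:HS}. For $d\geq2$, we average over the vectors $m\in\{0\}\times\Z^{d-1}$ with $|m|\leq L/2$. By Markov's inequality, one of them, $m_L$, satisfies both
\[
\sum_{|x|\leq L^{1/d}}a(x+m_L)\leq CL^{-1/d}\qquad\text{and}\qquad\sum_{x\in S,\ |x_1|\leq L}b(x+m_L)\leq C .
\]
We replace $u$ by a limit point of $u(\cdot+m_L)$. The density is still $\rho$. The first bound shows that $P=P_u$ is layered, and the second gives \eqref{eq:HS} by Fatou's lemma.

For every translate $u'$ of $u$ in the directions $e_2,\dots,e_d$, the operator $h+u'$ now commutes with $P$ and satisfies $(h+u')(1-2P)\geq\delta$. These two properties are preserved by convex combinations and pointwise limits, and they imply $P_{u'}=P$. A limit point of Ces\`aro means of the translates is therefore the required layered potential.

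\emph{Step 2.} The Fourier transform in $x_2,\dots,x_d$ decomposes $P$ and $\tilde P$ into projections $P(k)$ and $\tilde P(k)$ on $\ell^2(S)$. Because of the gap, they are norm continuous in $k$. Put $Q(k)=P(k)-\tilde P(k)$. By \eqref{eq:HS}, $\int\norm{Q(k)}_2^2\dd k<\infty$. So $Q(k)$ is compact for almost every $k$, and then for all $k$ by continuity.

For two projections with compact difference, the Fredholm index of $\tilde P\colon\operatorname{ran}P\to\operatorname{ran}\tilde P$ is invariant under norm continuous deformations. It equals $\Tr Q^3$ whenever $Q^3$ is trace class \cite{ASS94}. Hence there is one integer $N$ with $\Tr Q(k)^3=N$ for almost every $k$. The identity $Q-Q^3=[P\tilde P,[\tilde P,Q]]$ and the fiber version of \eqref{eq:comm} give
\[
\bigl|\Tr\eta_L\bigl(Q(k)-Q(k)^3\bigr)\bigr|\leq2\norm{[\eta_L,P(k)\tilde P(k)]}_2\norm{Q(k)}_2\leq CL^{-1/2}\norm{Q(k)}_2 .
\]
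We integrate with respect to the normalized measure in $k$ and let $L\to\infty$. Since $\int\Tr\eta_LQ(k)\dd k=\sum_{x\in S}\eta_L(x)(\rho-\tilde\rho)(x)$, the sum in the statement equals $N$.
\end{proof}

\section{Interfaces and polarization}\label{sec:interface}

We now prove Theorem~\ref{thm:interface}. Throughout this section,
\[
v=v^-|v^+,\qquad\tilde u=u(v^-,\lambda)\,|\,u(v^+,\lambda),\qquad\rho=\rho_{v,\lambda},\qquad\tilde\rho=\rho_{\tilde u,0}.
\]
Both densities approach $\rho_{v^\pm,\lambda}$ as $x_1\to\pm\infty$, and they coincide at $\lambda=0$. By Proposition~\ref{prop:interacting},
\begin{equation}\label{eq:close}
|\rho(x)-\tilde\rho(x)|\leq C\min\{|\lambda|,\ee^{-\kappa|x_1|}\}.
\end{equation}
We start with a summation by parts.

\begin{lemma}[Bound charge]\label{lem:parts}
Let $K$ be a layered kernel with $|K(x,y)|\leq C\ee^{-\kappa|x-y|}$ and $\sum_xK(x,y)=0$. Assume that $K(x\pm n\ell e_1,y\pm n\ell e_1)\to K^\pm(x,y)$ as $n\to\infty$. Then
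\[
\lim_{L\to\infty}\sum_{x\in S}\eta_L(x)\sum_{y}K(x,y)=\mu(K^-)-\mu(K^+),\qquad \mu(K)=\frac1\ell\sum_{y\in\mathcal C}\sum_x(x_1-y_1)K(x,y).
\]
The sums on the left are bounded in terms of $C$ and $\kappa$.
\end{lemma}

\begin{proof}
Since $K$ is layered and has zero column sums, the sum equals
\[
\sum_{y\in S}\sum_x\bigl(\eta_L(x)-\eta_L(y)\bigr)K(x,y).
\]
We may replace $\eta_L(x)-\eta_L(y)$ by $L^{-1}\eta'(y_1/L)(x_1-y_1)$, with a total error $O(1/L)$ coming from the four corners of $\eta$. As $\eta'=\mp1$ on $\pm(1,2)$ and $\eta'=0$ elsewhere, what remains are two Ces\`aro means. They converge to $\mu(K^-)$ and $-\mu(K^+)$.
\end{proof}

\begin{lemma}[The polarization error as a charge]\label{lem:charge}
For small parameters, $\Pi(v^-,v^+;\lambda)=-\sum_{x\in S}(\rho-\tilde\rho)(x)$. This function is real-analytic near the origin, and the series can be differentiated term by term.
\end{lemma}

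\begin{proof}
Let $f=v-v^-$. We apply Lemma~\ref{lem:parts} to $K(x,y)=\chi_{v^-+sf,\lambda}(x,y)f(y)$, for which $K^-=0$, and integrate over $s$. By \eqref{eq:FTC} and \eqref{eq:pol},
\[
\lim_{L\to\infty}\sum_{x\in S}\eta_L(x)(\rho-\rho_{v^-,\lambda})(x)=-\mathcal P(v^-,v^+;\lambda).
\]
We subtract the same identity for $\tilde u$ at zero coupling. The two reference densities are equal, so this gives the formula. The other claims follow from \eqref{eq:close} and consequence (c) of Proposition~\ref{prop:interacting}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interface}]
For small $\varepsilon$ we have $|\Pi|<1$. If $\Delta_{\rm KS}(\rho)>0$, then $\Pi\in\Z$ by Proposition~\ref{prop:integer} and Lemma~\ref{lem:charge}. Hence $\Pi=0$.

Conversely, assume that $\Pi=0$. We number the sites of $S$ by $j\in\Z$ in lexicographic order, so that consecutive sites form a bond. Layered functions are identified with sequences, and $\nabla f(j)=f(j+1)-f(j)$. For layered $u$, the operator $\chi_{u,0}$ acts on such sequences by a symmetric, exponentially decaying matrix $\chi^S_u$ with zero row sums. Therefore
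\[
\chi^S_u=-\nabla^*A_u\nabla,\qquad\text{where}\quad A_u(j,k)=\sum_{j'\leq\min\{j,k\}}\ \sum_{k'>\max\{j,k\}}\chi^S_u(j',k').
\]
Indeed, both $-\chi_u^S$ and $\nabla^*A_u\nabla$ have the quadratic form $\sum_{j'<k'}\chi^S_u(j',k')|f(k')-f(j')|^2$. The matrix $A_u$ decays exponentially away from the diagonal. By \eqref{eq:CT} and the resolvent identity,
\begin{equation}\label{eq:Alip}
\norm{A_u-A_{u'}}_{\ell^1\to\ell^1}\leq C\norm{u-u'}.
\end{equation}
Gradients of finitely supported sequences are dense in $\ell^2$, so \eqref{eq:coercive} gives $A_0\geq c$. As $A_0$ is a block convolution, Wiener's lemma shows that it is invertible on $\ell^1$.

For $E\in\ell^1$ let $\varphi_E(j)=\sum_{k<j}E(k)$, so that $\norm{\varphi_E}\leq\norm E_{\ell^1}$. By \eqref{eq:FTC},
\[
\rho_{\tilde u+\varphi_E,0}-\tilde\rho=-\nabla^*\mathcal J(E),\qquad\mathcal J(E)=\int_0^1A_{\tilde u+s\varphi_E}E\dd s .
\]
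On the other hand, $\rho-\tilde\rho=-\nabla^*J$ with $J(j)=\sum_{k\leq j}(\rho-\tilde\rho)(k)$. Since $\Pi=0$, this sequence decays exponentially in both directions. By \eqref{eq:close}, $\norm J_{\ell^1}$ is small when $\varepsilon$ is small.

By \eqref{eq:Alip}, the map $\mathcal J-A_0$ vanishes at $0$ and has Lipschitz constant $O(\varepsilon+r)$ on the ball of radius $r$ in $\ell^1$. The contraction principle therefore gives a small solution of $\mathcal J(E)=J$. The potential $\tilde u+\varphi_E$ has density $\rho$, and it is small enough to leave the gap of $h$ open.
\end{proof}

\section{Generic models}\label{sec:generic}

This section is devoted to Theorem~\ref{thm:generic}. We first compute $\Pi$ and $\alpha$ to first order in $\lambda$.

Let $v\in\mathcal V_\ell$ with $\norm v<\varepsilon_0$. By the symmetry of $\chi_{v,0}$, we have $\tau(\dot P_v[X])=0$. For periodic $A$, we also have $\tau(\dot P_v[A])=\tau(A\dot P_v[1])=0$. Hence, by \eqref{eq:coercive}, there are unique $\varphi,b\in\mathcal V_\ell$ of mean zero such that, with
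\[
f=X+\varphi,\qquad D=\dot P_v[f],\qquad B(x,y)=b(x)\delta_{xy}-w(x,y)P_v(x,y),
\]
both $D$ and $\dot P_v[B]$ have zero diagonal. For small $v$, Proposition~\ref{prop:interacting}(iii) shows that $\Sigma(P_v)-\partial_\lambda u(v,0)$ equals $B$ up to a constant. We define
\begin{align}
p(v)&=-\frac1\ell\sum_{x\in\mathcal C}\sum_yw(x,y)D(x,y)P_v(y,x),\label{eq:p}\\
\zeta&=\sum_{x\in\mathcal C}\sum_yw(x,y)|D(x,y)|^2-\tau\bigl(B\ddot P_0[f,f]\bigr)\qquad(\text{for }\ell=1,\ v=0).\label{eq:zeta}
\end{align}
Both quantities are real-analytic in the parameters and linear in $w$.

\begin{lemma}[First order of the polarization error]\label{lem:first}
We have $\partial_\lambda\Pi(v^-,v^+;0)=p(v^+)-p(v^-)$.
\end{lemma}

\begin{proof}
With $v=v^-|v^+$ and $\tilde B=\Sigma(P_v)-\partial_\lambda\tilde u|_{\lambda=0}$, Lemma~\ref{lem:charge} gives $\partial_\lambda\Pi=-\sum_{x\in S}\dot P_v[\tilde B](x,x)$. We apply Lemma~\ref{lem:parts} to $K(x,y)=\dot P_v[\tilde B\one_y](x,x)$, whose column sums are $\Tr(\tilde B\one_y\dot P_v[1])=0$. For the limiting kernels, cyclicity gives $\mu(K^\pm)=\tau(\dot P_{v^\pm}[X]B^\pm)$, where the superscript refers to $v^\pm$. Since $\tau(\dot P[\varphi]B)=\tau(\varphi\dot P[B])=0$, this equals $\tau(D^\pm B^\pm)$. As $D^\pm$ has zero diagonal, the result is $p(v^\pm)$.
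\end{proof}

\begin{lemma}[Long-wavelength limit]\label{lem:kernel}
For small $\lambda$, all entries of $q^2f_{\rm Hxc}(q)$ converge to a common limit $\alpha(\lambda)$. It is real-analytic, $\alpha(0)=0$, and $\alpha'(0)$ is a non-zero multiple of $\zeta$.
\end{lemma}

\begin{proof}
Here $\ell=1$. For a symmetric periodic kernel $k$ with zero row sums, put
\[
\mathcal E(k,g)=\frac12\sum_{x\in\mathcal C}\sum_yk(x,y)|g(x)-g(y)|^2 .
\]
If $g(n,a)=\ee^{\ii qn_1}\psi_a$, then $\mathcal E(k,g)=-\inner{\psi,\hat k(q)\psi}$. Let $k$ be either $\chi_{0,\lambda}$ or $\chi_{u(0,\lambda),0}$. By \eqref{eq:coercive} and continuity, $-\hat k(0)$ is non-negative and its kernel is spanned by $(1,\dots,1)$. Second-order perturbation theory, with $\psi=1+\ii q\varphi$, shows that the lowest eigenvalue of $-\hat k(q)$ is
\[
\sigma(k)q^2/M+O(q^3),\qquad\sigma(k)=\min_{\varphi\in\mathcal V_1}\mathcal E(k,X+\varphi).
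\]
Again by \eqref{eq:coercive} and continuity, $\sigma(k)>0$. Thus every entry of $q^2\hat k(q)^{-1}$ tends to $-1/\sigma(k)$, and
\[
\alpha(\lambda)=\frac1{\sigma(\chi_{0,\lambda})}-\frac1{\sigma(\chi_{u(0,\lambda),0})}.
\]
At $\lambda=0$, the minimizer is the function $f$ defined above. Hence $\alpha'(0)=-\mathcal E(k',f)/\sigma(\chi_{0,0})^2$, where $k'=\partial_\lambda(\chi_{0,\lambda}-\chi_{u(0,\lambda),0})|_{\lambda=0}$.

We differentiate the formula in Proposition~\ref{prop:interacting}(iii) with respect to $v(y)$ and use cyclicity. This gives $k'=\sum_{x'}k_{x'}$ with
\[
k_{x'}(x,y)=\bigl(B\ddot P_0[\one_x,\one_y]+\dot P_0[\one_x]\,\Sigma(\dot P_0[\one_y])\bigr)(x',x').
\]
This expression is jointly periodic in $(x,y,x')$ and decays exponentially in the mutual distances. Its sum over $x$ vanishes, and so does its sum over $y$. Moving the restriction to $\mathcal C$ from $x$ to $x'$, we obtain
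\[
\mathcal E(k',f)=-\sum_{x'\in\mathcal C}\sum_{x,y}k_{x'}(x,y)f(x)f(y)=-\tau\bigl(B\ddot P_0[f,f]\bigr)-\tau\bigl(D\Sigma(D)\bigr)=\zeta .\qedhere
\]
\end{proof}

The next lemma shows that these first-order terms cannot vanish identically.

\begin{lemma}[A long weak bond]\label{lem:long}
Let $h$ be connected. There are models $(h',w')$, with $h'$ arbitrarily close to $h$, for which $p$ is not constant near $0\in\mathcal V_\ell$ for some $\ell$. There are also such models with $\zeta\neq0$.
\end{lemma}

\begin{proof}
Let $\Gamma_1$ be the set of sites with orbital $1$. For $R\in\N$, let $T(x,y)=1$ if $x,y\in\Gamma_1$ and $y=x\pm Re_1$, and $T(x,y)=0$ otherwise. We consider the model $(h+tT,T)$. By analyticity in $t$, it suffices to find $R$ such that the relevant quantity has a non-zero second derivative at $t=0$.

\emph{Step 1: large $R$.} Fix $\ell$ and $v\in\mathcal V_\ell$ with $\norm v\leq\varepsilon_0/2$, and let $R\to\infty$ in a fixed residue class $m$ modulo $\ell$. Let $x\in\Gamma_1$ and $y=x+Re_1$. Write $P^{(0)},P^{(1)},P^{(2)}$ for $P_v$, $D$ and $\ddot P_v[f,f]$.

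The $t$-derivatives at $0$ of these kernels, and of $\varphi$ and $b$, grow at most polynomially in $R$. By \eqref{eq:CT}, $P^{(j)}(x,y)$ is exponentially small in $R$ at $t=0$. The same holds for the terms of $\partial_tP^{(j)}(x,y)$ in which the derivative falls on $\varphi$. The remaining terms are products of resolvents with $j$ factors $f$ and one factor $T$. Only the part of $T$ that hops from the vicinity of $x$ to the vicinity of $y$ matters.

We may normalize $f(y)=0$, so that $f(x)=-R+O(1)$. By \eqref{eq:CT}, each factor $f$ to the left of $T$ can be replaced by $-R$, and each one to the right by $0$, at the cost of a bounded error in that factor. Since $\partial_zG=-G^2$ and $\partial_z^2G=2G^3$, we conclude that
\begin{equation}\label{eq:rule}
\partial_tP^{(j)}(x,y)\big|_{t=0}=R^j\bigl(a_x^{(j)}+o(1)\bigr),\qquad a_x^{(j)}=\frac1{2\pi\ii}\oint\bigl((\partial_z^jG)\,\one_{\Gamma_1}\tilde G\bigr)(x,x)\dd z,
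\end{equation}
where $\tilde G$ is the resolvent for the potential $v(\cdot+me_1)$.

\emph{Step 2: constant potentials.} Suppose that $G$ and $\tilde G$ belong to the constant potentials $c$ and $c+s$. Then $a_x^{(j)}=F^{(j)}(s)$, where
\[
F(s)=\frac1{2\pi\ii}\oint\bigl((z+s-h)^{-1}\one_{\Gamma_1}(z-h)^{-1}\bigr)(x,x)\dd z .
\]
In the Bloch decomposition, only pairs consisting of one occupied and one empty state contribute. The residue theorem gives
\[
F(s)=-\int\Bigl(\frac1{\omega+s}+\frac1{\omega-s}\Bigr)\dd\nu(\omega)=-2\sum_{j\geq0}s^{2j}\int\omega^{-2j-1}\dd\nu(\omega).
\]
Here $\nu$ is a positive measure, supported on the interband transition energies. Its mass is the average of $P_0(k)_{11}(1-P_0(k)_{11})$ over the Brillouin zone. This equals $\sum_{y'\notin\Gamma_1}|P_0(x,y')|^2$, which is positive because $h$ is connected. Hence $F^2$ is even and all its even Taylor coefficients are strictly positive.

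\emph{Step 3: the function $p$.} By \eqref{eq:p} and \eqref{eq:rule},
\begin{equation}\label{eq:plimit}
\lim_{R\to\infty}R^{-1}\,\partial_t^2p(v)\big|_{t=0}=-\frac4\ell\Re\sum_{x\in\mathcal C\cap\Gamma_1}a_x^{(1)}\overline{a_x^{(0)}} .
\end{equation}
For $v=0$ this vanishes, since $F'(0)=0$. Now let $\ell=3m$, fix a small $s>0$, and let $v$ take the values $-s,0,s$ on the three consecutive thirds of the period. The shift by $me_1$ changes these values by $s,s,-2s$. By \eqref{eq:CT}, as $m\to\infty$, the right side of \eqref{eq:plimit} tends to
\[
\tfrac23\bigl((F^2)'(2s)-2(F^2)'(s)\bigr)>0 .
\]
We choose $m$ and then $R$ large. Then $p(v)\neq p(0)$ for all small $t\neq0$. By analyticity in $v$, the function $p$ is not constant near $0$.

\emph{Step 4: the number $\zeta$.} Now $\ell=1$ and $v=0$, and \eqref{eq:zeta} becomes
\[
\zeta=2|P^{(1)}(x,y)|^2+2\Re\bigl(\overline{P^{(0)}(x,y)}P^{(2)}(x,y)\bigr)-\tau(bP^{(2)}).
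\]
The function $b$ solves $\chi b=\operatorname{diag}\dot P[Z]$, where $Z$ is the entrywise product of $T$ and $P^{(0)}$. At $t=0$, the kernel $Z$ is exponentially small, and $\partial_tZ$ only connects sites at distance $R$. Hence $b$ and $\partial_tb$ are exponentially small, while $\partial_t^2b=O(1)$. The last term in $\zeta$ therefore contributes $O(1)$ to the second derivative, and \eqref{eq:rule} gives
\[
\lim_{R\to\infty}R^{-2}\,\partial_t^2\zeta\big|_{t=0}=4F(0)F''(0)>0 .\qedhere
\]
\end{proof}

\begin{lemma}[Connectedness is generic]\label{lem:connected}
The models with connected $h$ form an open and dense subset of $\mathcal M$.
\end{lemma}

\begin{proof}
Up to translation there are finitely many bonds, so openness is clear. Fix a bond $\{x,y\}$, whose orbitals $a,b$ are distinct. Suppose that the analytic function $h\mapsto P_0(x,y)$ vanishes on an open set. Then it vanishes on a connected component of the set of gapped $h$. This component is invariant under conjugation by $\ee^{\ii A}$ for Hermitian $A\in\mathcal K$.

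Let $A$ act on the orbital $a$ as an arbitrary real trigonometric polynomial in the quasi-momentum. Differentiating the conjugation shows that $P_0(k)_{ab}=0$ for all $k$. This remains true after conjugation by any constant unitary matrix, so $P_0(k)$ is a multiple of the identity. That is impossible, because $h$ has spectrum on both sides of its gap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Among the models with connected $h$, let $\mathcal G_1$ be the set where $p$ is not constant near $0\in\mathcal V_\ell$ for some $\ell$. Let $\mathcal G_2$ be the set where $\zeta\neq0$. Both sets are open, because a non-zero Taylor coefficient stays non-zero under small perturbations.

They are also dense. Indeed, let $(h,w)$ have connected $h$, and take $(h',w')\in\mathcal G_i$ from Lemma~\ref{lem:long}. By linearity in the interaction, $(h',w+sw')\in\mathcal G_i$ for all but at most one $s$. Together with Lemma~\ref{lem:connected}, this shows that $\mathcal G=\mathcal G_1\cap\mathcal G_2$ is open and dense.

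Let $(h,w)\in\mathcal G$. By Lemma~\ref{lem:first}, there is a pair $v^\pm$ with $\partial_\lambda\Pi(v^-,v^+;0)\neq0$. Hence $\Pi(\cdot,\cdot;\lambda)$ is not identically zero for small $\lambda\neq0$. Being analytic, it is then not identically zero on any smaller ball. This proves (i), and (ii) follows from Lemma~\ref{lem:kernel}.
\end{proof}

Let us also verify Remark~\ref{rem:example}. There $d=\ell=1$, $M=2$, and $w=1$ between the two sites of each cell. Put $g=1+v(0,2)-v(0,1)$. The chain is symmetric under reflection in any site, so $f$ increases by $\frac12$ from each site to the next. For the two sites $x,y$ of a cell, expansion in $t$ gives $P_v(x,y)=-t/g+O(t^3)$ and $D(x,y)=t/(2g^2)+O(t^3)$. Thus $p(v)=t^2/g^3+O(t^4)$ is not constant, and the model lies in $\mathcal G_1$. This is all that is used for Theorems~\ref{thm:generic}(i) and~\ref{thm:disorder}.

\section{Disordered insulators}\label{sec:disorder}

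\begin{proof}[Proof of Theorem~\ref{thm:disorder}]
Take $\ell$ from Theorem~\ref{thm:generic}, and $\varepsilon<\dist(0,\spec h)$ so small that Theorems~\ref{thm:interface} and~\ref{thm:generic} both apply. The gap of $H_L$ is the result of \cite{DS19} quoted in Section~\ref{sec:prelim}.

The support $I$ of the law is compact and infinite, so it has an accumulation point in $(-\varepsilon,\varepsilon)$. By the identity theorem, applied to one variable at a time, $\Pi(\cdot,\cdot;\lambda)$ cannot vanish on all pairs of potentials with values in $I$. We fix such a pair $v^\pm$ with $\Pi(v^-,v^+;\lambda)\neq0$ and put $v^*=v^-|v^+$. By Theorem~\ref{thm:interface},
\begin{equation}\label{eq:star}
\Delta_{\rm KS}(\rho_{v^*,\lambda})=0 .
\end{equation}

For each $n$, the event that $|v-v^*|<1/n$ on $\{|x|\leq n\}$ has positive probability. Its translates to disjoint boxes are independent. Hence, almost surely, there are $m_n\in\Z^d$ with $v(\cdot+m_n)\to v^*$ pointwise. Then also $\rho_{v,\lambda}(\cdot+m_n)\to\rho_{v^*,\lambda}$ pointwise.

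Suppose that, for such a realization, $\rho_{v,\lambda}$ has a KS potential $u$ with $|h+u|\geq\delta>0$. Any limit point $u^*$ of $u(\cdot+m_n)$ satisfies $|h+u^*|\geq\delta$, and $P_{u^*}$ has density $\rho_{v^*,\lambda}$. This contradicts \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Suppose that, along a subsequence, there are KS potentials with $|h_L+u_L|\geq\delta>0$. They are uniformly bounded by Lemma~\ref{lem:existence}. A pointwise limit $u$ satisfies $|h+u|\geq\delta$, and $P_u$ has density $\rho_{v,\lambda}$. By Theorem~\ref{thm:disorder}, this almost surely does not happen.

For the second claim, put $\delta_0=\dist(0,\spec h)-\varepsilon$. Let $(u_L,\gamma_L)$ be a KS system, and suppose that $r=\norm{u_L-v-c}<\delta_0$. Then $|h_L+u_L-c|\geq\delta_0-r$. The number of negative eigenvalues of this operator equals that of $h_L$, which is $\Tr\gamma_L$. As $\gamma_L$ fills the lowest levels, it is the corresponding spectral projection. Thus $(u_L-c,\gamma_L)$ is a KS system and $\Delta_{\rm KS}(\rho^L_{v,\lambda})\geq2(\delta_0-r)$. The first claim now gives $r\geq\delta_0-o(1)$.
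\end{proof}

\section{Conclusion}\label{sec:conclusion}

For weakly interacting lattice fermions, an insulating KS system exists in the perfect crystal, but it generically has the wrong polarization and polarizability. The polarization error leaves a fractional charge at an interface, which no gapped non-interacting system with a bounded potential can supply. Since a random potential contains every interface with values in its support, its KS gap vanishes. Several questions remain.
\begin{enumerate}
\item Our proof uses rare configurations and gives no rate. How fast does the KS gap close as $L\to\infty$, and how large is the KS density of states near the Fermi level?
\item Is the KS Fermi projection of a disordered insulator still localized, so that a mobility gap replaces the spectral gap?
\item With Coulomb forces, a charged interface creates a physical field as well as an xc-field. What is the correct form of Theorem~\ref{thm:interface} in that case, and in the continuum?
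\end{enumerate}

\end{document}
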